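\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Recovering a conformal $2$--torus from its spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Spectral curves entered surface theory through special classes of tori. For constant mean curvature tori and harmonic tori \cite{PS,Hi} an elliptic equation produces an algebraic curve, and the surface can be rebuilt from data on that curve. Taimanov \cite{Ta} and Grinevich and Schmidt \cite{GS} saw that a curve is present even without such an equation. A torus in $\R^3$ comes with a periodic Dirac operator, whose Floquet multipliers form an analytic curve, in general of infinite genus.

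Bohle, Leschke, Pedit and Pinkall \cite{BLPP} gave this curve a M\"obius geometric meaning. For a conformal immersion $f\colon T^2\to S^4$ with trivial normal bundle, the points of the spectral curve $\Sigma$ correspond to Darboux transforms of $f$. These assemble into a map $F\colon T^2\times\Sigma\to S^4$ with a twistor lift $\hat F$ to $\P^3$ that is holomorphic along $\Sigma$. Their main result \cite[Theorem~4.2]{BLPP} concerns the case of finite genus. Then $\Sigma$ is compactified by two points $o$ and $\infty$, the map $\hat F$ extends to a family of algebraic curves, and
\[
f=F(-,o)=F(-,\infty)\,.
\]
The family is smooth if the Willmore energy of $f$ is below $8\pi$.

The analysis behind this theorem is carried out in a separate paper by Bohle, Pedit and Pinkall \cite{BPP}. There the Dirac operator is compared asymptotically with the vacuum operator, the spectrum is described both away from and near the double points of the vacuum spectrum, and the kernels are followed through all these regions. This gives a holomorphic family of complex structures near each end. In \cite{BLPP} the limit of $F$ is then extracted from the pole of a gauged family of flat connections, and smoothness is deduced from a Pl\"ucker formula with monodromy. McIntosh's account \cite{McI} of the Baker function at the ends also rests on \cite{BPP}.

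We give a short proof of the whole theorem, including the construction of $\Sigma$, of its kernel bundle, and of its compactification. It uses no result of \cite{BLPP} or \cite{BPP}.

All of the asymptotic analysis is contained in one application of Rellich's theorem: for large multipliers, a Floquet solution is close in $L^2$ to a combination of two Fourier modes. Green's identity then does two jobs. First, it shows that away from the vacuum double points the spectrum has one sheet at each end. Finite genus forces this sheet to continue as a graph over a full neighborhood of infinity, and by the fixed point theorem the graph passes through a real multiplier near every double point. Second, Green's identity with a solution of the transposed equation at that multiplier removes one of the two modes. The normalized Floquet solution is therefore bounded in $L^2$. This weak bound is enough, because the Laurent coefficients of a holomorphic family of functions do not depend on the norm in which they are computed. The limit of $F$ can now be read off from a one line formula. Thus we need no resolvent estimates, no local model of the spectrum at the double points, and no families of complex structures or flat connections. The statement about $8\pi$ follows from a subharmonicity computation.

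Several ingredients have earlier sources. The geometric setting is that of \cite{BFLPP,FLPP,BLPP}. The picture of two planes joined by handles, and the use of the quaternionic symmetry at real multipliers, are found in \cite{Sch,BPP}. Trading a large multiplier for a rapidly oscillating potential, and exploiting weak convergence of potentials, are ideas of Schmidt \cite{Sch}. Pairing Floquet solutions with those of the transposed operator is standard in periodic spectral theory \cite{Kr}. Lemma~\ref{l:energy} is a Li--Yau type inequality \cite{LY} and a special case of the Pl\"ucker formula of \cite{FLPP,BLPP}, which we prove directly. What we add is the route just described, in particular the proofs of Lemmas~\ref{l:sheet} and~\ref{l:baker}.

\section{Holomorphic sections and Darboux transforms}

This section fixes the quaternionic formalism \cite{BFLPP,FLPP} and writes the two objects we need in coordinates: holomorphic sections with monodromy, and their prolongations.

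\subsection{Conformal tori in $S^4$}
Let $T^2=\C/\Gamma$, with $*dz=i\,dz$, and let $X=\del+\delbar$ be the real coordinate vector field. A map $f\colon T^2\to S^4=\H\P^1$ is a line subbundle $L$ of the trivial right $\H^2$--bundle $V$. Its derivative is $\delta=\pi d|_L$, where $\pi\colon V\to V/L$ is the projection. For a conformal immersion there are complex structures $J$ on $V/L$ and $\tilde J$ on $L$ with
\[
*\delta=J\delta=\delta\tilde J\,,
\]
and $\delta_X\colon L\to V/L$ is an isomorphism. For $V/L$--valued $1$--forms put $\omega''=\frac12(\omega+J{*\omega})$. Since $\delta''=0$, the equation $D\pi=(\pi d)''$ defines an operator $D$ on sections of $V/L$. The solutions of $D\psi=0$ are called \emph{holomorphic}. Among them are the projections of constant sections of $V$.

From now on the normal bundle of $f$ is trivial. This bundle is $\Hom_-(L,V/L)\cong\End_-(V/L)$, the square of the $i$--eigenbundle of $J$. Hence the eigenbundle has degree zero, and there is a nowhere vanishing section $\phi$ of $V/L$ with $J\phi=\phi i$. Write
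\[
D\phi=\phi\,(\kappa\,d\bar z+jq\,dz)
\]
with smooth complex functions $\kappa$ and $q$ on $T^2$. Replacing $\phi$ by $\phi e^g$ adds $\delbar g$ to $\kappa$, so we may take $\kappa$ constant. The $J$--anticommuting part of $D$ is given by $Q\phi=\phi jq\,dz$, and the \emph{Willmore energy} is
\[
\W(f)=\tfrac12\int_{T^2}\tr_\R(Q\wedge *Q)=4\int_{T^2}|q|^2\,dA\,,
\]
where $dA$ is the Euclidean area element. We identify $u=(u_1,u_2)\colon T^2\to\C^2$ with the section $\phi(u_1+ju_2)$. Right multiplication by $\C$ is then scalar multiplication.

\subsection{Sections with monodromy and their prolongations}
A section $\psi$ over the universal cover has \emph{monodromy} $h\in\Hom(\Gamma,\C_*)$ if $\gamma^*\psi=\psi h_\gamma$ for all $\gamma\in\Gamma$. Every such section has the form
\begin{equation}\label{eq:floquet}
\psi=u\,\chi_{a,b}\,,\qquad \chi_{a,b}=e^{(a-\bar\kappa)z+(b-\kappa)\bar z}\,,
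\end{equation}
with $u$ periodic and $(a,b)\in\C^2$. By the Leibniz rule $D(\phi\lambda)=(D\phi)\lambda+(\phi\,d\lambda)''$, it is holomorphic exactly when $u$ lies in the kernel of
\begin{equation}\label{eq:dirac}
D_{a,b}=\begin{pmatrix}\delbar+b&-\bar q\\ q&\del+a\end{pmatrix}.
\end{equation}

The \emph{prolongation} of a holomorphic section $\psi$ is the section $\hat\psi$ of $V$ with $\pi\hat\psi=\psi$ and $\pi d\hat\psi=0$. To compute it, fix a quaternionic linear splitting $\sigma\colon V/L\to V$ of $\pi$, and let $\nabla=\pi d\sigma$. This is a connection with $\nabla''=D$. The lifts of $\psi$ are the sections $\sigma\psi-\varphi$ with $\varphi$ a section of $L$, and $\pi d(\sigma\psi-\varphi)=\nabla\psi-\delta\varphi$. Both terms satisfy $*\omega=J\omega$, so they are determined by their values on $X$. Hence the prolongation exists, is unique, and equals $\sigma\psi-\delta_X^{-1}\nabla_X\psi$. For $\psi$ as in \eqref{eq:floquet} this reads
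\begin{equation}\label{eq:prolong}
\hat\psi=\hat u\,\chi_{a,b}\,,\qquad
\hat u=\sigma u-\delta_X^{-1}\bigl(\nabla_Xu+u\,(a+b-\kappa-\bar\kappa)\bigr)\,.
\end{equation}
The maps $\hat\psi\H$ into $S^4$ are the (possibly singular) \emph{Darboux transforms} of $f$. Their description by sphere congruences \cite{BLPP} plays no role below.

\subsection{Tori with $\W<8\pi$}
A prolongation can vanish only where $\psi$ has a multiple zero, and a multiple zero costs energy.

\begin{lemma}\label{l:energy}
If $\W(f)<8\pi$, then the prolongation of a non--trivial holomorphic section with monodromy has no zeros.
\end{lemma}

\begin{proof}
Write $\psi$ as in \eqref{eq:floquet}, and put
\[
g=\bigl(u_1e^{az+b\bar z},\ \overline{u_2e^{az+b\bar z}}\,\bigr)\,,\qquad n=|g|^2\,.
\]
By \eqref{eq:dirac} we have $\delbar g=\bar q\,(\bar g_2,-\bar g_1)$. Thus $\bar g\cdot\delbar g=0$ and $|\delbar g|^2=|q|^2n$. Applying $\del$ to the first identity gives $\bar g\cdot\del\delbar g=-|q|^2n$. It follows that
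\[
\del n=\bar g\cdot\del g\,,\qquad \del\delbar n=|\del g|^2-|q|^2n\,,
\]
and, by the Cauchy--Schwarz inequality,
\[
\del\delbar\log(n+\epsilon)\ \geq\ \frac{|\del g|^2-|q|^2n}{n+\epsilon}-\frac{|\del g|^2\,n}{(n+\epsilon)^2}\ \geq\ -|q|^2
\]
for $\epsilon>0$. Letting $\epsilon$ decrease to $0$ shows that $\log n\not\equiv-\infty$ is locally the sum of a subharmonic and a smooth function, and that $\nu=\del\delbar\log n+|q|^2$ is a non--negative measure. Since $\log n$ is periodic up to a linear function, $\nu$ is a measure on $T^2$ of total mass $\W(f)/4$.

If $\hat\psi(p)=0$, then $\psi$ and $\nabla_X\psi$ vanish at $p$, and hence so does $\nabla\psi$. Therefore $\log n\leq 2\log|z-p|^2+\mathrm{const}$ near $p$. As $\del\delbar\log|z-p|^2$ is a point mass of weight $\pi$, Jensen's formula gives $\nu(\{p\})\geq2\pi$. Thus $\W(f)\geq8\pi$.
\end{proof}

\section{The spectral curve}

We now construct the spectral curve and its kernel bundle, and describe them for large monodromies. No assumption on the genus is made in this section.

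\subsection{The spectrum}
Let $\Lambda\subset\C$ be the lattice of those $\xi$ for which $e_\xi=e^{\xi z-\bar\xi\bar z}$ is $\Gamma$--periodic. The $e_\xi$ are the Fourier modes of $T^2$, with $\del e_\xi=\xi e_\xi$ and $\delbar e_\xi=-\bar\xi e_\xi$. We rescale $z$ so that $\Lambda$ has a fundamental parallelogram $P$, centered at $0$, whose interior contains the closed disc of radius $2$. We write $\mean{\,\cdot\,}$ for the mean over $T^2$ and give $T^2$ mass one in all $L^2$--norms.

The monodromies of the functions $\chi_{a,b}$ identify $\Hom(\Gamma,\C_*)$ with the quotient of $\C^2$ by
\[
(a,b)\sim(a+\xi,\,b-\bar\xi)\,,\qquad\xi\in\Lambda\,.
\]
The forms $da$, $db$ and the function $a+\bar b$ descend to the quotient, and $a+\bar b$ is proper there. The strip $|b|<2$ embeds into the quotient. On it we use $a$ and $b$ as coordinates.

\begin{definition}
The \emph{spectrum} $\Spec\subset\Hom(\Gamma,\C_*)$ of $f$ is the set of monodromies of non--trivial holomorphic sections, that is, of classes $(a,b)$ with $\ker D_{a,b}\neq0$.
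\end{definition}

The spectrum contains the trivial monodromy. Since $\psi j$ is holomorphic whenever $\psi$ is, the spectrum is invariant under complex conjugation $\rho(a,b)=(\bar b,\bar a)$ of monodromies.

The transpose of $D_{a,b}$ with respect to the bilinear pairing $\mean{u_1v_1+u_2v_2}$ is
\[
D^t_{a,b}=-\begin{pmatrix}\delbar-b&-q\\ \bar q&\del-a\end{pmatrix}.
\]
Up to sign, this is \eqref{eq:dirac} with $(q,a,b)$ replaced by $(\bar q,-a,-b)$. Its kernel has the same dimension as that of $D_{a,b}$, by Lemma~\ref{l:fredholm}. For $u\in\ker D_{a,b}$ and $v\in\ker D^t_{a',b'}$, pairing $(D_{a,b}-D_{a',b'})u$ with $v$ gives \emph{Green's identity}
\begin{equation}\label{eq:green}
(b-b')\,\mean{u_1v_1}+(a-a')\,\mean{u_2v_2}=0\,.
\end{equation}

\subsection{Large monodromies}
Call $(a,b)$ \emph{reduced} if $0$ is a lattice point nearest to $\bar b$. Every monodromy has a reduced representative, and every pair with $|b|\leq1$ is reduced. Below, $o(1)$ denotes a quantity whose modulus or $L^2$--norm tends to zero as $a\to\infty$, uniformly in all other choices.

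\begin{lemma}\label{l:modes}
Let $(a,b)$ be reduced, let $\xi\in\Lambda$ be nearest to $a$, and let $u\in\ker D_{a,b}$ have $L^2$--norm one. Then, with $c_1=\mean{u_1}$ and $c_2=\mean{u_2e_\xi}$,
\[
u=(c_1,\,c_2e_{-\xi})+o(1)\,,\qquad b\,c_1=o(1)\,,\qquad(a-\xi)\,c_2=o(1)\,.
\]
Likewise, if $v\in\ker D^t_{a,b}$ has norm one, then, with $d_1=\mean{v_1}$ and $d_2=\mean{v_2e_{-\xi}}$,
\[
v=(d_1,\,d_2e_{\xi})+o(1)\,,\qquad b\,d_1=o(1)\,,\qquad(a-\xi)\,d_2=o(1)\,.
\]
\end{lemma}

\begin{proof}
It suffices to show that every sequence of such data with $a\to\infty$ has a subsequence along which the errors tend to zero. Since $b$ and $a-\xi$ are bounded, we may assume $b\to b_0$ and $a-\xi\to a_0$. The function $w=(u_1,u_2e_\xi)$ solves
\[
(\delbar+b)\,w_1=\bar q\,e_{-\xi}\,w_2\,,\qquad(\del+a-\xi)\,w_2=-q\,e_\xi\,w_1\,.
\]
It is therefore bounded in the Sobolev space $H^1$, and by Rellich's theorem we may assume $w\to w^0$ in $L^2$. The right hand sides then tend weakly to zero by the Riemann--Lebesgue lemma, so that
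\[
(\delbar+b_0)\,w^0_1=0\,,\qquad(\del+a_0)\,w^0_2=0\,.
\]
Neither $\bar b_0$ nor $a_0$ is a non--zero lattice point, because $0$ is nearest to both. Fourier expansion shows that $w^0$ is constant, with $b_0w^0_1=a_0w^0_2=0$. This is the claim for $u$. The claim for $v$ is the same statement for $(\bar q,-a,-b)$.
\end{proof}

Because $|c_1|^2+|c_2|^2=1+o(1)$, reduced points of the spectrum satisfy
\begin{equation}\label{eq:tube}
\min\{|b|,\dist(a,\Lambda)\}=o(1)\,.
\end{equation}
In particular $\Spec$ is not all of $\Hom(\Gamma,\C_*)$. By Lemma~\ref{l:fredholm} it is locally the zero set of one holomorphic function, so it is an analytic curve.

\subsection{The spectral curve and its kernel bundle}

\begin{definition}
The \emph{spectral curve} $\Sigma$ of $f$ is the normalization of $\Spec$.
\end{definition}

The map $\Sigma\to\Spec$ is proper, has finite fibers, and is injective off a discrete set. The involution $\rho$ lifts to an antiholomorphic involution of $\Sigma$. No component of $\Sigma$ is compact: on such a component the harmonic function $a+\bar b$ would be constant, which forces $da=db=0$.

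Let $N$ be a large odd integer and let $U$ be the complement of the closed parallelogram $NP$. Each disc $B_\xi=\{|a-\xi|\leq1\}$, $\xi\in\Lambda$, is either contained in $U$ or disjoint from it. Consider the connected open set $\Omega=\{a\in U\mid\dist(a,\Lambda)>\frac12\}$ and the following subsets of $\Sigma$:
\[
E=\{a\in\Omega,\ |b|<1\}\,,\qquad Z_\xi=\{a\in B_\xi,\ |b|\leq1\}\quad(\xi\in\Lambda\cap U)\,.
\]
The sets $Z_\xi$ are compact and pairwise disjoint. They are $\rho$--invariant, since on the corresponding bidisc $\rho$ acts by
\begin{equation}\label{eq:swap}
(a-\xi,\ b)\mapsto(\bar b,\ \overline{a-\xi})\,.
\end{equation}

\begin{lemma}\label{l:sheet}
For all sufficiently large $N$ the following hold.
\begin{enumerate}
\item The map $a\colon E\to\Omega$ is biholomorphic. On $E$ we have $|b|<\frac12$, $b=o(1)$, and $\dim\ker D_{a,b}=1$.
\item The boundary of $Z_\xi$ consists of the circle $C_\xi\subset E$ over $\del B_\xi$ and the disjoint circle $\rho C_\xi$.
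\item The sets $E$, $\rho E$ and $Z_\xi$ cover $\Sigma$ up to a relatively compact set, and every component of $\Sigma$ meets $E\cup\rho E$.
\end{enumerate}
\end{lemma}

\begin{proof}
At points of the spectrum with $a\in\Omega$ and $|b|\leq1$, Lemma~\ref{l:modes} gives $c_2=o(1)$ and $d_2=o(1)$. Hence unit solutions have the form
\begin{equation}\label{eq:onemode}
u=(c_1,0)+o(1)\,,\qquad v=(d_1,0)+o(1)\,,
\end{equation}
with $|c_1|,|d_1|=1+o(1)$, and $b=o(1)$. For large $N$ we conclude that $|b|<\frac12$ at these points, so that $a\colon E\to\Omega$ is proper. We also conclude that $u\mapsto\mean{u_1}$ is injective on the kernel, which is therefore a line. If $(a,b)$ and $(a,b')$ are two such points, then $\mean{u_1v_1}\neq0$ for the unit solutions in \eqref{eq:green}, and so $b=b'$. Thus $a\colon E\to\Omega$ is a branched covering of degree at most one. This proves (1), provided that $E$ is not empty.

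A boundary point of $Z_\xi$ has $|a-\xi|=1$ or $|b|=1$. In the first case it lies in $E$ and has $|b|<\frac12$. By \eqref{eq:swap}, the involution $\rho$ exchanges the two cases. So the boundary of $Z_\xi$ lies in $E\cup\rho E$, and (2) follows from (1).

By \eqref{eq:tube}, a point of $\Sigma$ with $|a+\bar b|$ large has, possibly after applying $\rho$, a representative with $|b|<1$ and $a\in U$. This is the covering statement in (3). A component of $\Sigma$ is closed and not compact, so it meets $E\cup\rho E$ or some $Z_\xi$. In the latter case it also meets the boundary of $Z_\xi$. This proves (3). Since $\Sigma$ is not empty, neither is $E$.
\end{proof}

By Lemma~\ref{l:fredholm}, near each point of $\Sigma$ there is a family $x\mapsto u^x\neq0$ of solutions of $D_{a(x),b(x)}u^x=0$ which is holomorphic with values in $C^k(T^2,\C^2)$ for every $k$. By the same lemma, the points where the kernel has dimension at least two form an analytic subset of $\Sigma$. This subset misses $E\cup\rho E$, so it contains no component and is discrete. The lines spanned by the local families $\psi^x=u^x\chi_{a(x),b(x)}$ therefore agree on overlaps.

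\begin{definition}
The holomorphic line bundle $\mathcal L\to\Sigma$ with fibers $\mathcal L_x=\psi^x\C$ is the \emph{kernel bundle} of $f$.
\end{definition}

Off a discrete set, $\mathcal L_x$ is the space of all holomorphic sections with the monodromy of $x$. Hence $\mathcal L_{\rho x}=\mathcal L_x\,j$ for generic $x$, and by continuity for all $x$. Prolongation defines
\begin{equation}\label{eq:F}
\hat F(p,x)=\hat u^x(p)\,\C\in\P^3\,,\qquad F(p,x)=\hat u^x(p)\,\H\in S^4\,,
\end{equation}
wherever $\hat u^x(p)\neq0$. Here $\P^3$ is the space of complex lines in $\H^2$. For fixed $p$, the vector $\hat u^x(p)$ is holomorphic in $x$ by \eqref{eq:prolong}, and $\hat F(p,-)$ is continued holomorphically across its isolated zeros. The map $F$ is the twistor projection of $\hat F$, and $\hat F(p,\rho x)=\hat F(p,x)j$.

\section{Tori of finite spectral genus}

We can now state and prove the theorem of Bohle, Leschke, Pedit and Pinkall.

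\begin{definition}
The immersion $f$ has \emph{finite spectral genus} if the components of $\Sigma$ have finite genus.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\colon T^2\to S^4$ be a conformal immersion with trivial normal bundle and finite spectral genus. Then $\Sigma$ is the complement of two points $\infty$ and $o=\rho(\infty)$ in a compact, possibly disconnected, Riemann surface $\bar\Sigma$. The map $\hat F$ extends to $T^2\times\bar\Sigma$, with the following properties.
\begin{enumerate}
\item For every $p\in T^2$, the map $\hat F(p,-)\colon\bar\Sigma\to\P^3$ is holomorphic and non--constant on each component, hence an algebraic curve.
\item Its twistor projection satisfies $F(-,o)=F(-,\infty)=f$.
\item If $\W(f)<8\pi$, then $\hat F\colon T^2\times\bar\Sigma\to\P^3$ is smooth.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first fills in the holes of the sheet $E$.

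\begin{lemma}\label{l:ends}
Let $f$ have finite spectral genus. For large $N$, the set $E$ lies in an open subset $\Sigma_+\subset\Sigma$ which $a$ maps biholomorphically onto $U$. On $\Sigma_+$ we have $b=\beta(a)$, where $\beta$ is holomorphic on $U\cup\{\infty\}$ with $\beta(\infty)=0$, $|\beta|<\frac12$ and $|\beta'|<1$. The sets $\Sigma_+$ and $\rho\Sigma_+$ are disjoint, and their union has compact complement.
\end{lemma}

\begin{proof}
The part $E'$ of $E$ over $\dist(a,\Lambda)>1$ is connected and misses all $Z_\xi$. The same is then true of $\rho E'$. Suppose that $C_\xi$ and $\rho C_\xi$ can be joined inside $Z_\xi$ for distinct $\xi=\xi_0,\dots,\xi_n$, and cut $\Sigma$ along $C_{\xi_1},\dots,C_{\xi_n}$. The outer side of each cut lies in $E'$. The inner side is joined to $\rho E'$ through $Z_{\xi_k}$, and $\rho E'$ is joined to $E'$ through $Z_{\xi_0}$. So these $n$ disjoint circles do not disconnect the component containing $E$, and its genus is at least $n$.

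There are thus only finitely many such $\xi$, and after enlarging $N$ there are none. Since $\Sigma$ has no compact components, $Z_\xi$ then has exactly two components $\Delta_\xi$ and $\rho\Delta_\xi$, where $\del\Delta_\xi=C_\xi$. The function $a$ maps $C_\xi$ bijectively onto $\del B_\xi$. By the argument principle it maps $\Delta_\xi$ bijectively onto $B_\xi$, and by the maximum principle $|b|<\frac12$ on $\Delta_\xi$. Hence $a$ maps $\Sigma_+=E\cup\bigcup\Delta_\xi$ biholomorphically onto $U$, and $b=\beta(a)$ with $|\beta|<\frac12$.

The bounded function $\beta$ extends to $\infty$, where it vanishes because $b=o(1)$ on $E$. Enlarging $N$ once more gives $|\beta'|<1$. Then $|db|<|da|$ on $\Sigma_+$ and $|da|<|db|$ on $\rho\Sigma_+$, so the two sets are disjoint. The complement of their union is compact by Lemma~\ref{l:sheet}\,(3).
\end{proof}

The second lemma extends the kernel bundle to infinity.

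\begin{lemma}\label{l:baker}
Let $f$ have finite spectral genus. For large $R$ there is a family $u^a$, $R<|a|\leq\infty$, holomorphic with values in $C^k(T^2,\C^2)$ for every $k$, such that $u^\infty=(1,0)$ and $u^a\chi_{a,\beta(a)}$ spans $\mathcal L$ over the point $a$ of $\Sigma_+$.
\end{lemma}

\begin{proof}
For $\xi\in\Lambda\cap U$, the map $a\mapsto\xi+\overline{\beta(a)}$ is a contraction of $B_\xi$, so it has a fixed point $a_\xi$. By \eqref{eq:swap} the monodromy $(a_\xi,\beta(a_\xi))$ is real. The holomorphic sections with this monodromy form a non--zero quaternionic vector space. Hence the kernels of $D_{a_\xi,\beta(a_\xi)}$ and of its transpose have complex dimension at least two, and the latter contains a unit vector $v$ with $d_1=\mean{v_1}=0$. By Lemma~\ref{l:modes},
\[
v=(0,\,d_2e_\xi)+o(1)\,,\qquad|d_2|=1+o(1)\,.
\]
Now let $a\in B_\xi\setminus\{a_\xi\}$ and let $u\in\ker D_{a,\beta(a)}$ be a unit vector. Lemma~\ref{l:modes} and Green's identity \eqref{eq:green} give
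\[
c_2d_2+o(1)=\mean{u_2v_2}=-\frac{\beta(a)-\beta(a_\xi)}{a-a_\xi}\,\mean{u_1v_1}=o(1)\,,
\]
because the difference quotient has modulus at most one. Therefore $c_2=o(1)$ and
\[
u=(c_1,0)+o(1)\,.
\]
Outside the discs $B_\xi$ this is already known from \eqref{eq:onemode}. So for all large $a$ other than the points $a_\xi$, the kernel is spanned by a unique $u^a$ with $\mean{u^a_1}=1$, and
\begin{equation}\label{eq:L2}
u^a=(1,0)+o(1)\quad\text{in }L^2\,.
\end{equation}

Locally $u^a$ is obtained by dividing a holomorphic family of solutions by the mean of its first component. It is thus holomorphic with values in the Banach space $C^k$. Expand it in $C^k$ in a Laurent series about $a_\xi$. The coefficients are Cauchy integrals, so they are also the Laurent coefficients in $L^2$. By \eqref{eq:L2} the principal part vanishes. Hence $u^a$ extends across $a_\xi$ in $C^k$. The extension still has $\mean{u_1^a}=1$, and by continuity it spans the fiber of $\mathcal L$. Now $\infty$ is an isolated singularity. The same argument removes it, and \eqref{eq:L2} gives $u^\infty=(1,0)$.
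\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:ends} we obtain a compact Riemann surface $\bar\Sigma$ by adding a point $\infty$ to $\Sigma_+$, with coordinate $1/a$, and its mirror image $o$ to $\rho\Sigma_+$. Insert the family of Lemma~\ref{l:baker} into \eqref{eq:prolong} and divide by $a$:
\[
\hat u^aa^{-1}=-\delta_X^{-1}u^a+\Bigl(\sigma u^a-\delta_X^{-1}\bigl(\nabla_Xu^a+u^a(\beta(a)-\kappa-\bar\kappa)\bigr)\Bigr)a^{-1}\,.
\]
The right hand side is smooth on $T^2\times\{R<|a|\leq\infty\}$ and holomorphic in $1/a$. At $a=\infty$ it equals $-\delta_X^{-1}\phi$, which is a nowhere vanishing section of $L$. Hence $\hat F$ is smooth near $T^2\times\{\infty\}$ and holomorphic in the second variable there, with
\[
\hat F(p,\infty)=\delta_X^{-1}\phi(p)\,\C\subset L_p\,.
\]
The relation $\hat F(p,\rho x)=\hat F(p,x)j$ gives the same extension at $o$, with $\hat F(p,o)=\hat F(p,\infty)j\subset L_p$. This proves (2).

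Every component of $\bar\Sigma$ contains $o$ or $\infty$, because $\Sigma$ has no compact components. For $x\in\Sigma$ near these points, $\pi\hat u^x(p)=u^x(p)$ is non--zero. So for each $p$ the zeros of $x\mapsto\hat u^x(p)$ are isolated, and $\hat F(p,-)$ is defined and holomorphic on all of $\bar\Sigma$. It lies in $L_p$ at $o$ and $\infty$ but not at nearby points, so it is non--constant on each component. This proves (1).

If $\W(f)<8\pi$, then $\hat u^x(p)$ never vanishes by Lemma~\ref{l:energy}. Thus \eqref{eq:F} is smooth on $T^2\times\Sigma$ as well, which proves (3).
\end{proof}

The quaternionic symmetry cannot be dropped from Lemma~\ref{l:baker}. If the entry $-\bar q$ in \eqref{eq:dirac} is replaced by $0$, the spectrum is that of the vacuum, whose normalization has genus zero. Yet for $q=\sum q_\eta e_\eta$, the normalized solution $\bigl(1,-\sum q_\eta e_\eta/(a+\eta)\bigr)$ on the sheet $b=0$ has a pole for every non--zero Fourier coefficient. For a conformal torus such poles are excluded by the second solution that exists at each real monodromy.

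\appendix
\section{}

For completeness we prove the standard Fredholm facts used above. We regard $D_{a,b}$ as an operator from $H^1(T^2,\C^2)$ to $L^2(T^2,\C^2)$.

\begin{lemma}\label{l:fredholm}
\begin{enumerate}
\item The kernels of $D_{a,b}$ and $D^t_{a,b}$ consist of smooth functions and have the same finite dimension.
\item Near each point of $\C^2$ there is a holomorphic square matrix $M(a,b)$ with $\ker M(a,b)\cong\ker D_{a,b}$. In particular, the spectrum is locally given by $\det M=0$, and the conditions $\dim\ker D_{a,b}\geq r$ are analytic.
\item Let $x\mapsto(a(x),b(x))$ be a holomorphic map from a neighborhood of $0\in\C$ to $\C^2$ along which the kernel is non--zero. Then near $0$ there is a family $0\neq u^x\in\ker D_{a(x),b(x)}$ which is holomorphic with values in every $C^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier expansion, $D_0=\diag(\delbar+1,\del+1)$ is an isomorphism $H^{k+1}\to H^k$ for all $k\geq0$. The difference $D_0-D_{a,b}$ is multiplication by a smooth matrix. So $D_{a,b}$ is Fredholm of index zero, and its kernel elements satisfy
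\begin{equation}\label{eq:bootstrap}
u=D_0^{-1}(D_0-D_{a,b})\,u\,,
\end{equation}
which shows that they are smooth. The same applies to the transpose, whose kernel is dual to the cokernel of $D_{a,b}$. This proves (1).

At the given point, split $H^1=H'\oplus\C^m$ with second summand the kernel, and $L^2=H''\oplus\C^m$ with first summand the image. Nearby,
\[
D_{a,b}=\begin{pmatrix}A&B\\ C&T\end{pmatrix}
\]
with $A\colon H'\to H''$ invertible. Then $y\mapsto(-A^{-1}By,\,y)$ maps the kernel of $M=T-CA^{-1}B$ isomorphically onto $\ker D_{a,b}$. This proves (2).

In (3) we have $\det M\equiv0$ along the curve, so $M$ has a non--zero null vector over the field of meromorphic germs at $x=0$. Multiplying by a power of $x$ makes it holomorphic and non--zero at $0$. The corresponding family $u^x$ is holomorphic in $H^1$. By \eqref{eq:bootstrap} it is holomorphic in every $H^k$, and hence in every $C^k$.
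\end{proof}

\end{document}
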